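\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calO}{{\mathcal O}}
\numberwithin{equation}{section}

\title{Hilbert's tenth problem in four unknowns over real function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11U05; Secondary 03D35, 14G05, 14P05}
\keywords{Hilbert's tenth problem, real function field, elliptic curve, conic bundle, sums of squares}

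\begin{document}
\begin{abstract}
We prove that no algorithm decides whether a polynomial in four unknowns with coefficients in $\Z[t]$ has a zero in $\R(t)$. The same holds over the function field of any real curve with a real point. Over $\R(t)$, the existence of a rational point is undecidable for smooth affine threefolds and for smooth projective fourfolds. Seven unknowns suffice over $\Q(t)$, and over every finitely generated formally real field that is not a number field.
\end{abstract}
\maketitle

\section{Introduction}

A set $S \subseteq \N$ is \textit{listable} if some algorithm enumerates it. The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat70} attaches to each listable set $S$ a polynomial $P \in \Z[e,x_1,\dots,x_N]$ such that $e \in S$ exactly when $P(e,x_1,\dots,x_N)=0$ is solvable in integers. Some listable sets are undecidable, so Hilbert's tenth problem over $\Z$ has a negative answer.

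The problem over a field concerns rational points on varieties. Denef \cite{Den78} proved that it is undecidable over $k(t)$ for every formally real field $k$, and Moret-Bailly \cite{MB05} extended this to formally real function fields. For number fields, Koenigsmann \cite{Koe16} and Park \cite{Par13} gave universal definitions of the ring of integers. Recent preprints establish undecidability over $\Q$ \cite{OAI26} and an existential definition of $\Z$ in $\Q$ \cite{BB26}. Once the general problem is known to be undecidable, one wants to know where undecidability begins.

\begin{question}
Over a given field, how few unknowns are needed to make Hilbert's tenth problem undecidable? In which dimension does the existence of a rational point become undecidable?
\end{question}

Over $\N$, Matiyasevich and Robinson \cite{MR75} obtained thirteen unknowns, and Matiyasevich obtained nine; see \cite{Jon82}. Over $\Q$, Sun \cite{Sun26} obtained twenty-seven. We prove the following.

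\begin{theorem}
\label{T: four}
Let $F$ be either $R(t)$ with $R$ real closed, or the function field of a smooth geometrically connected curve over $\R$ that has a real point. In the second case, $t$ denotes a suitable nonconstant element of $F$. For every listable set $S \subseteq \N$ there is a polynomial $P \in \Z[t][e,x_1,x_2,x_3,x_4]$ such that
$$S=\{e \in \N \mid \exists x_1,x_2,x_3,x_4 \in F,\ P(e,x_1,x_2,x_3,x_4)=0\}.$$
In particular, Hilbert's tenth problem over $F$ is undecidable for a single equation of fixed degree in four unknowns, with coefficients in $\Z[t]$.
\end{theorem}

\begin{theorem}
\label{T: geometric}
For each of the following classes of geometrically integral varieties over $\Q(t)$, no algorithm decides the existence of an $\R(t)$-point:
\begin{itemize}
\item[(a)] smooth affine threefolds fibred in conics over an open subset of one fixed abelian surface;
\item[(b)] smooth projective fourfolds.
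\end{itemize}
\end{theorem}

\begin{theorem}
\label{T: seven}
The conclusion of Theorem \ref{T: four} holds with seven unknowns in place of four if $F=k(t)$ for a formally real field $k$, or if $F$ is a finitely generated formally real field that is not a number field.
\end{theorem}

We do not know whether three unknowns suffice in Theorem \ref{T: four}. Our method needs an ordering, and it does not settle the problem over $\C(t)$.

Like Denef, we use an elliptic curve over $F$ whose points are, up to torsion, the multiples $nP_1$ of one point. In Denef's reduction, each integer unknown needs a point of its own, and the equation between the indices is tested at a single place. The dimension of the resulting variety therefore grows with the number of integer unknowns.

We use only one such point. A rational function is a sum of two squares in $\R(t)$ exactly when it is nonnegative on $\R$, so one conic can test $nP_1$ at many real values of $t$ at once. As $t$ moves, $nP_1$ winds around a real elliptic curve, and the winding numbers are integers that cost no unknowns. We let the test points depend on one real constant $c$. The tests then say that certain Laurent polynomials in $c$ are close to integers. These conditions force the digits of $c^3$, in a base close to $c^3$, to solve a prescribed Diophantine system. The point, the constant and the conic account for the three dimensions.

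Three other ideas have earlier sources. Testing equations on the digits of a power of a single number goes back to \cite{MR75}. The same paper merges several conditions of being a square into one equation; see \cite{DDF21} for the corresponding saving over fields. Richardson \cite{Ric68} and Laczkovich \cite{Lac03} encode many integers in one real variable using nested sine functions. Here the periodic function cannot be nested, and each test sees only one of its values.

Section 2 gives the encoding by one real number. Section 3 turns it into an inequality on an elliptic curve, and Section 4 proves the theorems.

\section{Listable Sets and Powers of One Real Number}

\begin{notation}
For $y \in \R$, let $\|y\|$ be the distance from $y$ to the nearest integer. We write $A \asymp B$ if $A$ lies between two positive constant multiples of $B$. For $A \in \Z[X]$, let $s_j(A)$ be the coefficient of $X^j$ in $A^2$. We fix a listable set $S \subseteq \N$, on which all implied constants may depend.
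\end{notation}

\subsection{Coefficients of a square}

\begin{defn}
A \emph{pattern} consists of an integer $m \geq 1$, subsets $I,J \subseteq \{0,\dots,m\}$, and for each $i \in I$ a value $\ell_i$, which is an integer or the symbol $e$. Given $e \in \N$, a \emph{solution} of the pattern is a polynomial $A=\sum_{i=0}^m a_iX^i \in \Z[X]$ with
$$a_i=\ell_i \quad (i \in I), \qquad s_j(A)=0 \quad (j \in J).$$
\end{defn}

\begin{lemma}
\label{L: pattern}
There is a pattern that has a solution exactly when $e \in S$. We may arrange that $J$ consists of positive even numbers and that all solutions lie in $\Z[X^2]$.
\end{lemma}
\begin{proof}
Take a Diophantine definition of $S$ and introduce unknowns for its subterms. Then $e \in S$ exactly when there are integers $a_0=1$, $a_1=e$, $a_2,\dots,a_m$ satisfying a fixed finite list of homogeneous linear equations and of equations $a_ga_h=a_l$ with $l \neq g$. Start with the pattern that prescribes $a_0$ and $a_1$ and has $J=\emptyset$.

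Given any pattern and distinct indices $i_1,\dots,i_r \leq m$, we can enlarge the pattern as follows. Put $j=2m+1$, add the positions $m+1,\dots,j$, and add $j$ to $J$. Prescribe the value $0$ at all new positions other than $j-i_1,\dots,j-i_r$. The old conditions are unchanged, because they involve only positions at most $m$. The new condition is
$$s_j(A)=2(a_{i_1}a_{j-i_1}+\dots+a_{i_r}a_{j-i_r})=0.$$
Each of the new coefficients $a_{j-i_1},\dots,a_{j-i_r}$ may be prescribed or left free.

Prescribing all of them imposes a linear equation. To impose $a_ga_h=a_l$, first impose $a_ga'-a_l=0$ with a new free coefficient $a'$, and then impose the linear equation $a'=a_h$. After treating all the equations, double every index and prescribe $0$ at the odd positions.
\end{proof}

\subsection{Reading a solution from the digits}

Fix a pattern as in Lemma \ref{L: pattern}. Put $b=m+2$ and $L=(2b-1)!$. For a real variable $c$, put $\theta=c^3$. Consider the following Laurent polynomials $\alpha \in \Q[e][c,c^{-1}]$, each with an exponent $\kappa$.

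\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|l|}
\hline
 & $\alpha$ & $\kappa$ & range \\
\hline \hline
(i) & $\theta/L$ & $3b-1$ & \\
(ii) & $\theta^{b+i}/(b+i)$ & $2$ & $0 \leq i \leq m+1$, $i \notin I$ \\
(iii) & $\theta^{b+i}/(b+i)-\ell_i/\theta$ & $4$ & $i \in I$ \\
(iv) & $\theta^{2b+j}$ and $\theta^{2b+j+1}$ & $7$ & $j \in J$ \\
\hline
\end{tabular}
\end{center}

Number these pairs as $(\alpha_h,\kappa_h)$, for $1 \leq h \leq r$. There are positive integers $d_h$ such that $\alpha_h \asymp c^{d_h}$ for large $c$, uniformly for $0 \leq e \leq c$.

\begin{prop}
\label{P: digits}
\hfill
\begin{itemize}
\item[(a)] For each $e \in S$ there is an unbounded open set $U \subseteq (1,\infty)$ on which $\|\alpha_h\|=O(c^{-\kappa_h-1})$ for all $h$. The implied constant may depend on $e$.
\item[(b)] For every $B>0$ there is a $c_0$ with the following property. If $e \in \N$, $c \geq c_0+e$, and $\|\alpha_h\| \leq Bc^{-\kappa_h}$ for all $h$, then $e \in S$.
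\end{itemize}
\end{prop}
\begin{proof}
We first record two expansions. Suppose that $\theta=T+\delta$, where $T \in L\Z$ and $\delta=O(cT^{-b})$. Then $T \asymp c^3$. For $0 \leq i \leq m+1$ we have $b+i \leq 2b-1$, so $b+i$ divides $T$. The binomial theorem gives
\begin{equation}
\label{E: linear}
\frac{\theta^{b+i}}{b+i} \equiv T^{b+i-1}\delta+O(c^{-7}) \pmod{\Z}.
\end{equation}
For $2 \leq N \leq 3b-1$, it gives
\begin{equation}
\label{E: quadratic}
\theta^N=T^N+NT^{N-1}\delta+\binom N2T^{N-2}\delta^2+O(c^{-9}).
\end{equation}
All exponents in row (iv) lie in this range.

(a) Fix a solution $A$ of the pattern. Let $T$ tend to infinity in $L\Z$, and define $c$ by $\theta=T+\delta$ with $\delta=T^{-b}A(1/T)$. In row (i), $\|\alpha\|=O(c^{-3b})$. With $a_{m+1}=0$, we have
$$T^{b+i-1}\delta \equiv a_i/T+O(T^{-2}) \pmod{\Z}.$$
So \eqref{E: linear} gives $\|\alpha\|=O(c^{-3})$ in row (ii) and $\|\alpha\|=O(c^{-6})$ in row (iii).

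Let $j \in J$, and let $N$ be $2b+j$ or $2b+j+1$. The first two terms on the right of \eqref{E: quadratic} are integers, since $N-1 \geq b+m$. The third is an integer multiple of $T^{j-2}A(1/T)^2$ or of $T^{j-1}A(1/T)^2$, with multiplier $\binom N2$. Since $A \in \Z[X^2]$ and $j$ is even,
$$s_{j-1}(A)=s_j(A)=s_{j+1}(A)=0.$$
Hence $\|\theta^N\|=O(T^{-3})=O(c^{-9})$. This proves the estimates along a sequence of values of $c$. By continuity they hold on a union of small open intervals around these values.

(b) Here the implied constants depend on $B$ and on the pattern, but not on $e$. Row (i) gives $\theta=T+\delta$ with $T \in L\Z$ and $\delta=O(cT^{-b})$. For $0 \leq i \leq m+1$, let $\varepsilon_i \in [-\frac12,\frac12)$ be congruent to $T^{b+i-1}\delta$ modulo $\Z$. We have $\ell_i=O(c)$, because $e \leq c$. Rows (ii) and (iii), with \eqref{E: linear}, therefore give
$$\varepsilon_i=O(c^{-2}) \quad (0 \leq i \leq m+1), \qquad \varepsilon_i=\ell_i/T+O(c^{-4}) \quad (i \in I).$$
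For $0 \leq i \leq m$, the number $a_i=T\varepsilon_i-\varepsilon_{i+1}$ is an integer of size $O(c)$. If $i \in I$, then $a_i=\ell_i+O(c^{-1})$, so $a_i=\ell_i$ once $c$ is large.

Put $A=\sum_{i=0}^m a_iX^i$. For large $c$ we have $\varepsilon_0=T^{b-1}\delta$, and telescoping gives
\begin{equation}
\label{E: expansion}
T^b\delta=A(1/T)+T^{-m}\varepsilon_{m+1}=A(1/T)+O(cT^{-m-1}).
\end{equation}
Let $j \in J$ and $N=2b+j+1$. The two tests in row (iv) let us cancel the term linear in $\delta$, whose later digits we do not control. By \eqref{E: quadratic},
$$NT\theta^{N-1}-(N-1)\theta^N=T^N-\binom N2T^{N-2}\delta^2+O(c^{-6}).$$
By row (iv), the left side is within $O(Tc^{-7})=O(c^{-4})$ of an integer. On the other hand, $j \leq m$, and every coefficient of $A^2$ is $O(c^2)$. Squaring \eqref{E: expansion} thus gives
$$T^{N-2}\delta^2=T^{j-1}(T^b\delta)^2 \equiv s_j(A)/T+O(c^{-4}) \pmod{\Z}.$$
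Hence $\|\binom N2s_j(A)/T\|=O(c^{-4})$. Since $s_j(A)/T=O(c^{-1})$, the nearest integer is $0$, and so $s_j(A)=O(c^{-1})$. For large $c$ this forces $s_j(A)=0$. Thus $A$ solves the pattern, and $e \in S$.
\end{proof}

\section{An Inequality on an Elliptic Curve}

\subsection{Background: the Manin--Denef curve}

Let $f(x)=x^3+x+1$, and let $E$ be the elliptic curve $y^2=f(x)$. Its $j$-invariant $6912/31$ is not an integer, so it has no complex multiplication. For $n \geq 1$, let $x_n$ be the rational function over $\Q$ that gives the action of multiplication by $n$ on $x$-coordinates. Let $\calE$ be the twist
$$f(t)y^2=f(x),$$
and let $P_1=(t,1)$. The point $nP_1$ has $x$-coordinate $x_n(t)$. We use two published results.

\begin{theorem}
\label{T: MD}
Let $k$ be a field of characteristic zero.
\begin{itemize}
\item[(a)] \textup{(Denef \cite[Lemma 3.1]{Den78}.)} The group $\calE(k(t))$ is generated by $P_1$ and its points of order $2$.
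\item[(b)] \textup{(Moret-Bailly \cite[Theorem 1.8 and \S2.3]{MB05}.)} Let $C$ be a smooth projective geometrically connected curve over $k$, and let $q$ be a closed point of $C$. There is a $t \in k(C)$ with a simple pole at $q$ such that $\calE(k(C))=\calE(k(t))$.
\end{itemize}
\end{theorem}

Put $w_n=1/(1+x_n(t)^2)$ for $n \geq 1$, and $w_0=0$. These functions lie in $\Q(t)$, have no real poles, and take values in $[0,1]$ on $\R$. Also put
$$W(x)=\frac{1}{1+x_2(x)^2}=\frac{16f(x)^2}{16f(x)^2+(x^4-2x^2-8x+1)^2}.$$
Since $x_2$ has degree $4$, the last denominator has no zero in a formally real field. If a point of $\calE$ differs from $nP_1$ by a $2$-torsion point, then $W$ takes the value $w_{2|n|}$ at its $x$-coordinate. This includes the origin, as $W(\infty)=0$.

Let $\wp$ be the Weierstrass function with $(\wp')^2=4f(\wp)$, and let $\omega$ be its least positive real period. Then
$$\wp(z)=z^{-2}+O(z^2) \text{ near } 0, \qquad x_n(\wp(z))=\wp(nz).$$
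For large real $\tau$, let $z(\tau)$ be the least positive solution of $\wp(z)=\tau$. It satisfies $z(\tau)=\tau^{-1/2}(1+O(\tau^{-2}))$.

\begin{lemma}
\label{L: winding}
The following hold for $n \geq 0$, with absolute implied constants.
\begin{itemize}
\item[(a)] For large $\tau>0$, we have $w_n(\tau) \asymp \|nz(\tau)/\omega\|^4$.
\item[(b)] If $\tau \in \R$ and $|\tau|/(1+n^2)$ is large, then $\tau^2w_n(\tau)=n^4(1+O(n^4/\tau^2))$.
\end{itemize}
\end{lemma}
\begin{proof}
Both statements are trivial for $n=0$. On $\R$, the function $1/(1+\wp^2)$ is analytic and has period $\omega$. It vanishes exactly on $\omega\Z$, and to order $4$. This gives (a). For (b), write $\tau=\wp(z)$ with $z \in \C$ small. Then $nz$ is small, and $\wp(nz)=\tau n^{-2}(1+O(n^4/\tau^2))$.
\end{proof}

\subsection{Imposing all the tests by one inequality}

Let $K=\max_{1 \leq h \leq r}(d_h+\kappa_h)$ and $D=2K+1$. We add one more test, which will tie $n$ to $c$, by putting $\alpha_0=1$, $d_0=0$ and $\kappa_0=K$. For $0 \leq h \leq r$, define the test point
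$$\tau_h=c^{2D}/\alpha_h^2.$$
Fix a positive $\rho \in \Q$ with $|\omega^4/\rho-1|<1/10$. Define $G \in \Q(e,c,t,w)$ by
\begin{equation}
\label{E: G}
G=1-4\left(\frac{t^2w}{\rho c^{4D}}-1\right)^2\frac{t^2}{t^2+c^{12D}}-\sum_{h=0}^r\frac{w}{c^{-4\kappa_h}+c(t-\tau_h)^2}.
\end{equation}
For real arguments with $c>0$ and $w \geq 0$, each subtracted term is nonnegative. We write $G_n(t)=G(e,c,t,w_n(t))$.

\begin{prop}
\label{P: inequality}
\hfill
\begin{itemize}
\item[(a)] If $e \in S$, then for every $c$ in some unbounded open subset of $(1,\infty)$ there is an even $n>0$ such that $G_n \geq 1/2$ on $\R$.
\item[(b)] For every $\tau_* \in \R$ there is a positive integer $c_0$ with the following property. If $e,n \in \N$, $c \geq c_0+e$, and $G_n(\tau) \geq 0$ for all $\tau \geq \tau_*$, then $e \in S$.
\end{itemize}
\end{prop}
\begin{proof}
Put $\nu=n/(\omega c^D)$. For large $c$ and $0 \leq e \leq c$, we have $\tau_h \asymp c^{2D-2d_h}$, which tends to infinity. If $|\tau-\tau_h| \leq 1$, then $z(\tau)=\alpha_hc^{-D}(1+O(\tau_h^{-1}))$. Since $3d_h-2D \leq -K-1$, it follows that
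\begin{equation}
\label{E: phase}
nz(\tau)/\omega=\nu\alpha_h+O(c^{-K-1}) \qquad \text{whenever } \nu \leq 2 \text{ and } |\tau-\tau_h| \leq 1.
\end{equation}

(a) Let $c$ be a large element of the set $U$ of Proposition \ref{P: digits}(a). Let $n$ be an even integer nearest to $\omega c^D$. Then $\nu=1+O(c^{-D})$, so $\nu\alpha_h=\alpha_h+O(c^{-K-1})$.

If $|\tau-\tau_h| \leq 1$, then \eqref{E: phase} and Lemma \ref{L: winding}(a) give $w_n(\tau)=O(c^{-4\kappa_h-4})$. The $h$-th term of the sum in \eqref{E: G} is then $O(c^{-4})$. If $|\tau-\tau_h|>1$, that term is at most $1/c$. So the sum is $O(1/c)$, uniformly on $\R$.

It remains to bound the first subtracted term. If $|\tau| \leq c^{3D}$, it is $O(c^{4D} \cdot c^{-6D})$. If $|\tau|>c^{3D}$, then Lemma \ref{L: winding}(b) gives
$$\frac{\tau^2w_n(\tau)}{\rho c^{4D}}=\frac{\omega^4}{\rho}+O(c^{-D}),$$
so the term is at most $4/100$ for large $c$. Thus $G_n \geq 1/2$ on $\R$ for all large $c \in U$.

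(b) Take $c_0$ so large that every $\tau_h$ exceeds $\tau_*$. For $\tau \geq \tau_*$, each subtracted term in \eqref{E: G} is at most $1$. Letting $\tau \to \infty$ in the first one and using Lemma \ref{L: winding}(b), we get
$$|\nu^4\omega^4/\rho-1| \leq 1/2.$$
Hence $1/2<\nu<3/2$. Evaluating the $h$-th term of the sum at $\tau=\tau_h$ gives $w_n(\tau_h) \leq c^{-4\kappa_h}$. By Lemma \ref{L: winding}(a) and \eqref{E: phase},
$$\|\nu\alpha_h\|=O(c^{-\kappa_h}) \qquad (0 \leq h \leq r).$$
For $h=0$ this says that $\nu=1+O(c^{-K})$. For $h \geq 1$ we conclude that
$$\|\alpha_h\|=O(c^{-\kappa_h}+c^{d_h-K})=O(c^{-\kappa_h}).$$
The implied constant is independent of $e$, $c$ and $n$. After enlarging $c_0$, Proposition \ref{P: digits}(b) gives $e \in S$.
\end{proof}

\begin{remark}
The constant $c$ cannot simply be dropped. Suppose that $H \in \R(t,x)$ is negative on a rectangle inside the region $f(t),f(x)>0$. The graph of $x_n$ meets this rectangle for all large $n$, so $H(t,x_n(t)) \geq 0$ holds for only finitely many $n$. The region forbidden by \eqref{E: G} moves off to infinity as $c$ grows.
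\end{remark}

\subsection{Combining three square roots}

The next lemma adapts a construction of \cite{MR75} to fields.

\begin{lemma}
\label{L: combine}
There is a polynomial $H \in \Z[q_1,q_2,q_3,v]$ with the following property. For elements $q_1,q_2,q_3$ of a formally real field $F$, the equation $H(q_1,q_2,q_3,v)=0$ has a solution $v \in F$ if and only if $q_1,q_2,q_3$ are nonzero squares in $F$.
\end{lemma}
\begin{proof}
Put $Q=q_1q_2q_3$ and $\lambda=\sum_i(q_i^2+q_i^{-2})$, and let
$$H=\prod\left(vQ^5\left(\pm\sqrt{q_1}\pm\lambda\sqrt{q_2}\pm\lambda^2\sqrt{q_3}\right)-1\right),$$
where the product runs over the eight choices of signs. Each of $Q^5$, $Q^5\lambda$ and $Q^5\lambda^2$ is a polynomial divisible by $Q$. So $H$ is a polynomial over $\Z$, and it equals $1$ when $Q=0$.

Suppose that $Q \neq 0$. Let $R$ be a real closure of $F$, and use the $R$-valued absolute value on $R(\sqrt{-1})$. We have $\lambda \geq 6$ and $\lambda^{-1/4} \leq |\sqrt{q_i}| \leq \lambda^{1/4}$. So in the list $\sqrt{q_1},\lambda\sqrt{q_2},\lambda^2\sqrt{q_3}$, the absolute value more than doubles at each step, and no nonempty signed subsum vanishes. If the $q_i$ are squares, $H$ therefore has a root in $F$. Conversely, a root in $F$ puts one of the eight sums in $F$. An automorphism over $F$ that changed the sign of some $\sqrt{q_i}$ would make a nonempty subsum vanish. Hence every $\sqrt{q_i}$ lies in $F$.
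\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{T: four} and \ref{T: seven}]
Each field in the two statements is of one of the following types:
\begin{itemize}
\item[(A)] $F=k(t)$ with $k$ formally real;
\item[(B)] $F=k(C)$, where $k \subseteq \R$ and $C$ is a smooth projective geometrically connected curve over $k$ with $C(\R) \neq \emptyset$.
\end{itemize}
Indeed, a finitely generated formally real field is the function field of a smooth $\Q$-variety with a real point. A sufficiently general real point embeds the field in $\R$. We then take for $k$ a relatively algebraically closed subfield over which $F$ has transcendence degree one.

In case (A), put $\tau_*=0$. In case (B), the curve $C$ has a point over the real closed field $\overline{k} \cap \R$. Apply Theorem \ref{T: MD}(b) to the corresponding closed point to choose $t$. As $t$ has a simple pole on $C(\R)$, the image $t(C(\R))$ contains an interval $[\tau_*,\infty)$. In both cases $\calE(F)=\calE(k(t))$.

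We also need a curve that supplies constants. For an odd positive integer $a$, let $\Gamma$ be the elliptic curve
$$\eta^2=\gamma^3+a\gamma+1.$$
The double of $(0,1)$ has first coordinate $a^2/4$, so $(0,1)$ has infinite order by the Nagell--Lutz theorem. Since $\Gamma(\R)$ is connected, $\Gamma(\Q)$ is dense in it. We choose $a$ so that $\Gamma(F)=\Gamma(k)$. In case (A), take $a=1$. In case (B), it is enough that $\Gamma$ is not a geometric isogeny factor of the Jacobian of $C$. Now $\Gamma$ has multiplicative reduction at each prime greater than $3$ that divides $4a^3+27$, and infinitely many primes occur as $a$ varies. So these curves lie in infinitely many geometric isogeny classes, and a suitable $a$ exists.

Choose $c_0$ as in Proposition \ref{P: inequality}(b), and so large that all $\alpha_h$ are positive when $e \geq 0$ and $c \geq c_0+e$. By Tarski's transfer principle, this positivity holds in every ordered field. Substitute
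$$c=c_0+e+\gamma^2, \qquad w=W(x)$$
in \eqref{E: G}. For $e \in \N$ and $x,\gamma \in F$, each denominator in this expression is positive in any ordering of $F$. Clearing these denominators, we write the result as $M_1/M_2$, with $M_1,M_2 \in \Z[t][e,x,\gamma]$ and with $M_2$ nonzero at all such $e,x,\gamma$.

Let $p=2$ for Theorem \ref{T: four} and $p=5$ for Theorem \ref{T: seven}. With $H$ as in Lemma \ref{L: combine}, put
$$P=H\left(f(t)f(x),\ \gamma^3+a\gamma+1,\ M_1M_2-u_2^2-\dots-u_p^2,\ v\right).$$
Its unknowns are $x,\gamma,u_2,\dots,u_p,v$, and there are $p+2$ of them. We claim that, for $e \in \N$, the polynomial $P$ has a zero in $F$ exactly when $e \in S$.

Suppose that $P$ has a zero. By Lemma \ref{L: combine}, $x$ and $\gamma$ are first coordinates of points of $\calE(F)$ and $\Gamma(F)$, and $M_1/M_2$ is a sum of squares in $F$. So $c \in k$, and $W(x)=w_n$ for some $n$ by Theorem \ref{T: MD}(a). Thus $G_n \in k(t)$ is a sum of squares in $F$.

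In case (B), it follows that $G_n(\tau) \geq 0$ for all but finitely many $\tau \geq \tau_*$, and hence for all of them by continuity. Proposition \ref{P: inequality}(b) gives $e \in S$. In case (A), a real closure of $k$ satisfies
$$\exists c \geq c_0+e \quad \forall \tau \quad G(e,c,\tau,w_n(\tau)) \geq 0.$$
For our fixed integers $e$ and $n$, this is a first-order sentence with rational coefficients. So it holds in $\R$, and again $e \in S$.

Conversely, suppose that $e \in S$. As $\gamma$ runs over the first coordinates of points of $\Gamma(\Q)$, the numbers $c=c_0+e+\gamma^2$ are dense in $[c_0+e,\infty)$. By Proposition \ref{P: inequality}(a), we can choose such a $\gamma$ and an even $n>0$ with $G_n \geq 1/2$ on $\R$. Put $x=x_{n/2}(t)$. Then $f(t)f(x)$ is a nonzero square in $\Q(t)$. So is $\gamma^3+a\gamma+1$, since this cubic has no rational root.

The element $M_1M_2=G_nM_2^2$ of $\Q(t)$ is nonzero, and it is nonnegative on $\R$ wherever it is defined. It is therefore a sum of two squares in $(\overline{\Q} \cap \R)(t)$. Pourchet \cite{Pou71} proved that every polynomial in $\Q[t]$ that is nonnegative on $\R$ is a sum of five squares in $\Q[t]$, so $M_1M_2$ is also a sum of five squares in $\Q(t)$. In either theorem we can thus write $M_1M_2=u_1^2+\dots+u_p^2$ in $F$, with $u_1 \neq 0$. Lemma \ref{L: combine} gives a zero of $P$.

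This proves the claim. Taking $S$ undecidable gives the undecidability assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: geometric}]
Let $F=\R(t)$ and $\Gamma=E$, and let $S$ be undecidable. As above, we regard $G$ as a rational function on $\calE \times E$.

(a) Let $X_e$ be the variety over $\Q(t)$ defined by
$$f(t)y^2=f(x), \qquad \eta^2=f(\gamma), \qquad u_1^2+u_2^2=M_1M_2 \neq 0.$$
It is a smooth geometrically integral affine threefold, fibred in conics over an open subset of $\calE \times E$. The preceding argument shows that $X_e(F) \neq \emptyset$ exactly when $e \in S$. Points with $y=0$ correspond to $n=0$, which is allowed in Proposition \ref{P: inequality}(b).

(b) A compactification of $X_e$ may acquire rational points above $c=\infty$. We remove them with one more variable. Poonen \cite{Poo09} uses a family of Ch\^atelet surfaces for the same purpose over number fields. Put
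$$\psi(c,t,\zeta)=2\chi\left(\frac{1-\zeta^2}{1+\zeta^2}\right)^2+\frac{(\zeta-t)^2}{(1+\zeta^2)(1+160(t^2-1)^2)}, \qquad \chi=\frac{t^2}{t^2+c^{-2}(1+t^4)}.$$
Let $\psi_\infty(t,\zeta)$ be the function obtained by replacing $\chi$ by $1$. We need two facts.

First, for each real $c>0$ there is a $\zeta \in F$ with $\psi<1/2$ on $\R$. To see this, choose $0<\beta<1/2$ so that $\chi \leq 1/20$ unless $\beta \leq |t| \leq 1/\beta$. Take a continuous function $\zeta_0 \colon \PP^1(\R) \to [-1,1]$ that equals the sign of $t$ for $\beta \leq |t| \leq 1/\beta$. At $\zeta_0$, the first term of $\psi$ is at most $1/10$. The second is at most $1/16$ if $||t|-1| \leq 1/4$, and at most $1/10$ otherwise. By the Stone--Weierstrass theorem, $\zeta_0$ is a uniform limit of rational functions without poles on $\PP^1(\R)$. Since $\psi$ is continuous on $\PP^1(\R) \times [-2,2]$, a close enough approximation works.

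Second, no $\zeta \in \PP^1(F)$ satisfies $\psi_\infty \leq 1$ on $\R$. Such a $\zeta$ would avoid the values $0$ and $\infty$, so it would have constant sign. But the inequality at $t=1$ gives $\zeta(1) \geq 0$, and the inequality at $t=-1$ gives $\zeta(-1) \leq 0$.

Let $Y_e$ be the smooth geometrically integral fourfold $u_1^2+u_2^2=G-\psi$, over the open subset of $\calE \times E \times \mathbb{A}^1$ where $G-\psi$ is defined and nonzero. Effective resolution of singularities computes a smooth projective model $Z_e$ of $Y_e$ over $\Q(t)$. If $e \in S$, the preceding proof and the first fact give an $F$-point of the base at which $G-\psi$ is positive on $\R$. So $Y_e(F) \neq \emptyset$, and $Z_e(F) \neq \emptyset$ by the Lang--Nishimura theorem.

Conversely, suppose that $Z_e(F) \neq \emptyset$. Since $Z_e$ is smooth, its $F((\varpi))$-points are then Zariski dense, so $Y_e$ has a point over $F((\varpi))$ with $\gamma$ finite. Let $\calO=F[[\varpi]]$. The image of this point in $\calE \times E \times \PP^1$ reduces to an $F$-point. In particular, $W(x)$ reduces to some $w_n$, and $\zeta$ reduces to some $\bar\zeta \in \PP^1(F)$. Since $F$ is formally real, a sum of squares lying in $\calO$ reduces to a sum of squares in $F$.

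If $\gamma \notin \calO$, then $c$ and all the $\tau_h$ have poles at $\varpi=0$. By \eqref{E: G}, $G-\psi$ then reduces to $1-\psi_\infty(t,\bar\zeta)$. This must be nonnegative on $\R$, contrary to the second fact. So $\gamma \in \calO$, and its reduction is real because $E(F)=E(\R)$. Hence $c$ reduces to a real number $\bar c \geq c_0+e$, and
$$G(e,\bar c,t,w_n(t))-\psi(\bar c,t,\bar\zeta)$$
is a sum of squares in $F$. As $\psi \geq 0$, Proposition \ref{P: inequality}(b) gives $e \in S$. Thus $Z_e(F) \neq \emptyset$ exactly when $e \in S$.
\end{proof}

\end{document}
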